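\documentclass[11pt, leqno]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{tm}{Theorem}
\newtheorem{la}{Lemma}
\newtheorem{cy}{Corollary}
\newtheorem{pn}{Proposition}
\newcommand{\ii}{{\rm i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\begin{document}
\thispagestyle{empty}

\begin{center}
{\large\bf DIMENSION-FREE CENTRAL LIMIT THEOREMS FOR}\\
{\large\bf LATIN HYPERCUBES, RANDOMIZED ORTHOGONAL}\\
{\large\bf ARRAYS AND SCRAMBLED NETS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
Let $f$ be a square integrable function on $[0,1)^d$ whose integral is estimated from a stratified design with $N$ runs. The known central limit theorems for such designs hold $d$ fixed. This article proves normal approximation bounds in which $d$ does not appear and no smoothness is assumed. For Latin hypercube sampling, the Berry--Esseen inequality holds with a third moment, the rate $N^{-1/2}$ and an absolute constant. For randomized orthogonal arrays and OA-based Latin hypercubes of index one with $q$ levels and strength $t$, and for scrambled $(0,t,d)$-nets in base $q$, asymptotic normality holds uniformly in $d$ as long as $t\leq c\log q$. It can fail once $t\geq 3\log q$. Thus normality is limited by the strength of the design and not by its dimension.
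\end{quote}

\section{Introduction}

Suppose that $f:[0,1)^d\rightarrow{\mathbb R}$ is square integrable, and that
\[
\mu=\int_{[0,1)^d}f(x)\,dx \qquad\mbox{is estimated by}\qquad \hat\mu=\frac1N\sum_{r=1}^N f(X_r).
\]
When the $X_r$ are independent and uniform, the variance of $\hat\mu$ and the accuracy of its normal approximation are controlled by moments of $f$, whatever the value of $d$. This is why sampling is used for computer experiments with many inputs. In practice the points are usually stratified. The standard designs are Latin hypercubes [McKay, Beckman and Conover (1979)], randomized orthogonal arrays [Owen (1992a), (1994)], OA-based Latin hypercubes [Tang (1993)] and scrambled nets [Owen (1995)]. For the first and the last of these, Owen (1997) gave variance bounds that are uniform in $d$.

Confidence intervals also require the distribution of $\hat\mu$. For Latin hypercubes, asymptotic normality goes back to Stein (1987) and Owen (1992b), and Loh (1996a) obtained a Berry--Esseen bound whose constant depends on $d$. For arrays of strength two, Loh (1996b) treated $d=3$, and Loh (2008) treated each fixed $d$ and smooth $f$. He and Qian (2014) allowed any fixed strength and continuous $f$, and suggested an extension to scrambled nets. For nets in a fixed base and smooth $f$, see Loh (2003) and Basu and Mukherjee (2017).

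All of these results keep $d$ fixed. Yet an orthogonal array with $q$ levels is most economical when it has about $q$ columns, and Latin hypercubes are often run with $d$ comparable to $N$. There are then $2^d$ ANOVA components to control, and the dependence between runs is no longer sparse. In an array with $q^2$ rows, $q+1$ columns and strength two, for instance, every two rows share a symbol. The aim of this article is a limit theory that covers these cases. We begin with a definition that includes all four designs.

Fix integers $b_1,\ldots,b_h\geq2$ and put $q=\min_k b_k$, $Q_0=1$ and $Q_k=b_1\cdots b_k$. A {\em box} is a subset of $[0,1)^d$ of the form $\prod_{j=1}^d[m_j/Q_{k_j},(m_j+1)/Q_{k_j})$, with integers $m_j$ and $0\leq k_j\leq h$. Consider an array of digits $a_{r,j,k}\in\{0,\ldots,b_k-1\}$, where $r\leq N$, $j\leq d$, $k\leq h$ and $N\geq q$. Row $r$ is identified with the point whose $j$th coordinate is $\sum_k a_{r,j,k}/Q_k$.

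\medskip
{\sc Definition.} The array is {\em balanced} if every box of volume $v\geq1/N$ contains exactly $Nv$ rows and every smaller box contains at most one row. Its {\em strength} is the integer $t\geq1$ with $q^t\leq N<q^{t+1}$. We write $\ep$ for the largest of $1/q$ and the numbers $Nv$, where $v<1/N$ is the volume of a box.

\medskip
The design based on the array is
\begin{equation}
X_{r,j}=\sum_{k=1}^h\frac{\pi_{j;a_{r,j,1},\ldots,a_{r,j,k-1}}(a_{r,j,k})}{Q_k}+\frac{U_{r,j}}{Q_h}.
\label{eq:design}
\end{equation}
The permutation in the $k$th term is uniform on the permutations of $\{0,\ldots,b_k-1\}$, each $U_{r,j}$ is uniform on $[0,1)$, and all of these are independent. The examples are as follows.
\begin{enumerate}
\item[(a)] Latin hypercubes: $h=1$, $b_1=q=N$ and $a_{r,j,1}=r-1$. Here $t=1$, $\ep=1/N$ and $d$ is arbitrary.
\item[(b)] Randomized orthogonal arrays: $h=1$ and the array lies in OA$(\lambda q^t,d,q,t)$ with index $\lambda<q$. As in Owen (1994) and He and Qian (2014), it is assumed free of coincidence defect, meaning that no two rows agree in $t+1$ columns. This is automatic when $\lambda=1$. Here $\ep=\lambda/q$.
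\item[(c)] OA-based Latin hypercubes: $h=2$, $b_1=q$ and $b_2=N/q$. The first digits form an array as in (b) with $t\geq2$. In each column, the second digits number the rows that have a given first digit. Again $\ep=\lambda/q$.
\item[(d)] Scrambled $(0,t,d)$-nets in base $q$, such as Faure's: $h=t$, every $b_k=q$, $N=q^t$ and $\ep=1/q$.
\end{enumerate}

Let ${\cal E}$ be the span of the indicators of the boxes of volume at least $1/N$. The randomization (\ref{eq:design}) permutes the boxes of each shape, so $\hat\mu=\mu$ when $f\in{\cal E}$. Let $f_{rem}$ be $f$ minus its orthogonal projection on ${\cal E}$. Assuming that $f_{rem}\neq0$, we put
\[
\tau=\|f_{rem}\|_2,\qquad g=\frac{f_{rem}}{\tau},\qquad W=\frac{N^{1/2}(\hat\mu-\mu)}{\tau}=N^{-1/2}\sum_{r=1}^Ng(X_r),
\]
and $\Delta=\sup_x|P(W\leq x)-\Phi(x)|$, where $\Phi$ is the standard normal distribution function. Our main results are the next two theorems.

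\begin{tm}\label{tm:main}
There is an absolute constant $C$ such that, for every $d$, every balanced array and every square integrable $f$ with $\tau>0$,
\[
\Delta\leq C^t\Lambda^{1/6},\qquad\mbox{where}\quad\Lambda=\int_{[0,1)^d}\min\{g^2,\ep g^4\}\,dx.
\]
Moreover $|{\rm Var}(W)-1|\leq3^{t+1}\ep$ and $\Lambda\leq\ep\|g\|_4^4\leq6^{4t}\ep\,\|f-\mu\|_4^4/\tau^4$.
\end{tm}

\begin{tm}\label{tm:lhs}
There is an absolute constant $C$ such that, for Latin hypercube sampling with $N\geq2$ runs in any dimension,
\[
\Delta\leq C\,\|g\|_3^3\,N^{-1/2}.
\]
\end{tm}

The order $N^{-1/2}$ cannot be improved, because $N^{1/2}W$ is an integer whenever $g$ takes only the values $\pm1$. Tang (1993) also permutes the columns at random. This changes neither $g$ nor $\ep$, so Theorem \ref{tm:main} covers his design by conditioning.

\begin{cy}\label{cy:main}
Consider a sequence of balanced arrays and integrands with $\ep\rightarrow0$.
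\begin{enumerate}
\item[(i)] If $t$ is bounded and the functions $g^2$ are uniformly integrable, then $\Delta\rightarrow0$, however $d$ varies.
\item[(ii)] There is an absolute constant $c>0$ such that $\Delta\rightarrow0$ whenever $\ep=1/q$, $\|g\|_4$ is bounded and $t\leq c\log q$, however $d$ varies.
\item[(iii)] In examples (a)--(d), fix $d$, $t$ and $f\in L^2$, and let $f_{>t}$ be the sum of the ANOVA components of $f$ that involve more than $t$ variables. Then $N^{1/2}(\hat\mu-\mu)$ converges in law to the normal distribution with mean $0$ and variance $\|f_{>t}\|_2^2$.
\end{enumerate}
Furthermore, for any one design, the coverage probability of Student's interval based on $J\geq2$ independent replicates of $\hat\mu$ is within $2J\Delta$ of its nominal value.
\end{cy}

Part (iii), which extends to vector-valued $f$ by the Cram\'er--Wold device, gives the central limit theorems for $\hat\mu$ of Loh (2008) and He and Qian (2014) under square integrability alone. The next theorem shows that the range $t\leq c\log q$ has the right order, and that the condition $\ep\rightarrow0$ cannot be dropped.

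\begin{tm}\label{tm:sharp}
Let $\chi=1$ on $[0,1/2)$ and $\chi=-1$ on $[1/2,1)$. Take $d=t+1$ and $f(x)=\prod_j\chi(x_j)$, so that $g=f$ and $|g|=1$.
\begin{enumerate}
\item[(i)] Let $q\rightarrow\infty$ through powers of $2$, with $t\geq3\log q$. There are randomized orthogonal arrays of index one for which ${\rm Var}(W)\geq1$ but $W\rightarrow0$ in probability.
\item[(ii)] Fix $t$ and let $q\rightarrow\infty$ through even integers. There are designs as in (b) with $\lambda=q/2$ for which $2^{1/2}W$ converges in law to a product of $t+1$ independent standard normal variables.
\end{enumerate}
\end{tm}

We do not expect the exponent $1/6$ in Theorem \ref{tm:main} to be optimal, and we have not tried to make the constants small. The theorem says nothing about nets in a fixed base.

The article is organized as follows. Section 2 decomposes $f$ according to the digits of its argument and computes the variance. Section 3 proves Theorem \ref{tm:lhs} from an inequality for sampling without replacement that loses nothing when a coordinate is added. Section 4 proves Theorem \ref{tm:main} by revealing the permutations one at a time. The fourth moment estimates needed there are in the Appendix, together with the proof of Theorem \ref{tm:sharp}.

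Several of the ideas have precedents. For step functions and $d=2$, Theorem \ref{tm:lhs} is the theorem of Bolthausen (1984), which Roos (2020) proved with characteristic functions and permanents. Bounds related to Lemma \ref{la:tensor} for $d=1,2$ appear in Han and Niles-Weed (2024), (2026). Combining a martingale with fourth moments of ANOVA components follows de Jong (1990). Lemma \ref{la:sum} adapts an argument of Bourgain (1980); see also Section 10.4 of O'Donnell (2014).

Throughout, $C$ and $c$ are positive absolute constants that may change from line to line, and logarithms are natural. The norm of a Hilbert space is written $|\cdot|$, and $\|\cdot\|_p$ is the $L^p$ norm for the uniform probability measure. We use Esseen's smoothing inequality [Feller (1971), Section XVI.3]: for all $T>0$,
\begin{equation}
\Delta\leq C\int_{-T}^T|Ee^{\ii\theta W}-e^{-\theta^2/2}|\,\frac{d\theta}{|\theta|}+\frac CT.
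\label{eq:esseen}
\end{equation}

\section{ANOVA decomposition}

Write $x_j=\sum_{k\leq h}x_{j,k}/Q_k+x_{j,*}/Q_h$, with $x_{j,k}\in\{0,\ldots,b_k-1\}$ and $x_{j,*}\in[0,1)$. A {\em layer} $\ell$ is either a pair $(j,k)$, with variable $x_\ell=x_{j,k}$ and base $b_\ell=b_k$, or the symbol $*$, with variable $x_*=(x_{1,*},\ldots,x_{d,*})$. Under Lebesgue measure these variables are independent and uniform. Let $E_\ell$ denote integration over $x_\ell$. For a set $u$ of layers and a square integrable function $F$, which may take values in a Hilbert space, put
\[
F_u=\prod_{\ell\in u}(I-E_\ell)\prod_{\ell\notin u}E_\ell\,F.
\]
Then $F=\sum_uF_u$ is an orthogonal decomposition. The component $F_u$ depends only on the variables in $u$ and has mean zero in each of them.

If $*\in u$, put $R(u)=\infty$. Otherwise put $R(u)=\prod_jQ_{k_j}$, where $k_j$ is the largest $k$ with $(j,k)\in u$, or $0$ if there is none. Then $R$ is increasing, $R(u)\geq q^{|u|}$ and $R(u\cup v)\leq R(u)R(v)$. The functions that are constant on the boxes of a given shape are the functions of the corresponding leading digits. Hence
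\[
F_{rem}=\sum_{u:R(u)>N}F_u.
\]

At layer $(j,k)$, two rows are in the same {\em group} if their first $k-1$ digits in column $j$ agree, and in the same {\em class} if their first $k$ digits agree. At layer $*$, each row is a group and a class by itself. By (\ref{eq:design}), different layers are randomized independently, and so are different groups of one layer. At a layer $\ell\neq*$, the classes of a group receive digits drawn without replacement from $b_\ell$ values. Define
\[
\gamma_\ell(r,s)=\begin{cases}1&\mbox{if $r,s$ are in the same class,}\\ -1/(b_\ell-1)&\mbox{if they are in different classes of one group,}\\ 0&\mbox{if they are in different groups,}\end{cases}
\]
and put $K_\ell=|\gamma_\ell|\leq1$ and $D(u)=\max\{1,N/R(u)\}$.

\begin{la}\label{la:count}
A balanced array has the following properties.
\begin{enumerate}
\item[(a)] For any $u$ and any rows $s_\ell$, we have $\sum_r\prod_{\ell\in u}K_\ell(r,s_\ell)\leq3^{t+1}D(u)$.
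\item[(b)] If $R(u)>N$, then $\sum_{r\neq s}\prod_{\ell\in u}K_\ell(r,s)\leq3^{t+1}\ep$ for each fixed row $s$.
\item[(c)] If $u\neq\emptyset$, then $D(u)\leq\ep N$. If also $v\neq\emptyset$ and $R(u\cup v)>N$, then $D(u)D(v)\leq\ep N$.
\item[(d)] Two distinct rows are in the same class in at most $t$ layers.
\end{enumerate}
\end{la}
\pf Parts (a) and (b) are trivial if $*\in u$, so suppose not. If $|u|>t+1$, discard all but $t+1$ layers, which leaves $R(u)>N$. Then keep only the deepest remaining layer of each column. These steps do not decrease the sums, and they preserve $D(u)$ and the condition $R(u)>N$.

Bound $K_\ell$ by the indicator of a common class plus $2/b_\ell$ times the indicator of a common group, and expand the product. In the term that uses groups for $\ell\in w\subset u$, the row $r$ is confined to a box of volume $1/R'$, where $R'=R(u)/\prod_{\ell\in w}b_\ell$, and it has weight $2^{|w|}R'/R(u)$. The box has at most $\max\{1,N/R'\}$ rows, so the term is at most $2^{|w|}D(u)$. Summing over $w$ gives (a). In (b) the box contains $s$. It contains another row only if $R'\leq N$, and then the term is at most $2^{|w|}N/R(u)\leq2^{|w|}\ep$.

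For (c), we have $D(u)\leq N/q\leq\ep N$. This also settles the second claim unless $D(u)$ and $D(v)$ both exceed $1$, in which case $D(u)D(v)\leq N^2/R(u\cup v)\leq\ep N$. For (d), two rows that share a class in $t+1$ layers lie in a box of volume at most $q^{-t-1}<1/N$. \epf

\begin{pn}\label{pn:var}
For every square integrable $F$,
\[
\Big|\frac1N{\rm Var}\Big\{\sum_rF(X_r)\Big\}-\|F_{rem}\|_2^2\Big|\leq3^{t+1}\ep\,\|F_{rem}\|_2^2.
\]
\end{pn}
\pf Integrating one layer at a time shows that $E[F_u(X_r)F_v(X_s)]$ is zero when $u\neq v$, and is $\|F_u\|_2^2\prod_{\ell\in u}\gamma_\ell(r,s)$ when $u=v$. Since $\sum_r(F-F_{rem})(X_r)$ is constant, the variance equals
\[
\sum_{u:R(u)>N}\|F_u\|_2^2\sum_{r,s}\prod_{\ell\in u}\gamma_\ell(r,s).
\]
The terms with $r=s$ give $N\|F_{rem}\|_2^2$, and Lemma \ref{la:count}(b) bounds the others. \epf

\section{A Berry--Esseen theorem for Latin hypercubes}

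In this section the design is a Latin hypercube, and $I_r=(\pi_1(r-1),\ldots,\pi_d(r-1))$ is the grid cell that contains $X_r$. For a complex function $F$ on $\{0,\ldots,N-1\}^d$ with ANOVA components $F_u$, $u\subset\{1,\ldots,d\}$, put
\[
\|F\|_{(\beta)}^2=\sum_u\beta^{|u|}\|F_u\|_2^2.
\]

\begin{la}\label{la:tensor}
There is an absolute constant $\kappa$ such that, for all $d$, all $1\leq k\leq N$ and $\beta=\min\{1,\kappa k/N\}$,
\[
\Big|E\prod_{i=1}^kF_i(I_i)\Big|\leq\prod_{i=1}^k\|F_i\|_{(\beta)}.
\]
\end{la}
\pf Carlen, Lieb and Loss (2006) proved that the permanent of an $N\times N$ matrix is at most $N!/N^{N/2}$ times the product of the Euclidean norms of its rows. For $d=1$ this gives $E\prod_i|F_i(I_i)|\leq\prod_i\|F_i\|_2$. Applying it to $\pi_d,\ldots,\pi_1$ in turn gives the same inequality for all $d$, which is the case $\beta=1$. From now on let $\beta=\kappa k/N$.

We first consider a single permutation $\pi$. Let $G_1,\ldots,G_s$ be functions on $\{0,\ldots,N-1\}$ with mean zero. We claim that
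\begin{equation}
\sum_{y_1,\ldots,y_s\ {\rm distinct}}\ \prod_iG_i(y_i)=\sum_{y_1,\ldots,y_s}\ \prod_{y=0}^{N-1}(-1)^{m_y}(1-m_y)\prod_iG_i(y_i),
\label{eq:identity}
\end{equation}
where $m_y$ is the number of $i$ with $y_i=y$. Indeed, the linear forms $x_y=\sum_iz_iG_i(y)$ add up to zero, so $\prod_y(1+x_y)=\prod_y(1+x_y)e^{-x_y}$. Since $(1+x)e^{-x}=\sum_m(-1)^m(1-m)x^m/m!$, comparing the coefficients of $z_1\cdots z_s$ gives (\ref{eq:identity}).

By linearity, (\ref{eq:identity}) still holds when the $G_i$ take values in finite-dimensional Hilbert spaces and their product is replaced by an $s$-linear form $L$. Suppose that $L$ has norm at most $1$. Let the $\xi_y$ be independent, equal to $2$ with probability $1/3$ and to $-1$ otherwise. Then $E\xi_y^m=(2^m+2(-1)^m)/3\geq|1-m|$ for all $m\geq0$. The modulus of the right-hand side of (\ref{eq:identity}) is therefore at most
\[
E\prod_{i=1}^s\Big(\sum_y|G_i(y)|\xi_y\Big)\leq\prod_{i=1}^s\Big(E\Big|\sum_y|G_i(y)|\xi_y\Big|^s\Big)^{1/s}\leq(CsN)^{s/2}\prod_i\|G_i\|_2.
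\]
The last step is the usual moment bound for weighted sums of bounded, independent, centered variables. There are $N!/(N-s)!\geq(N/e)^s$ tuples of distinct values. Hence, for distinct $a_1,\ldots,a_s$ and an absolute constant $\kappa_0$,
\begin{equation}
|EL(G_1(\pi(a_1)),\ldots,G_s(\pi(a_s)))|\leq(\kappa_0s/N)^{s/2}\prod_i\|G_i\|_2.
\label{eq:oneperm}
\end{equation}
When $s=1$ the left-hand side is zero.

Take $\kappa=5e\kappa_0$. We use induction on $d$, the case $d=0$ being trivial. Regard $F_i$ as a function of its last coordinate $y$, with values in the space of functions of the other coordinates normed by $\|\cdot\|_{(\beta)}$. Write $F_i=\bar F_i+G_i(y)$, where $G_i$ has mean zero, and put $\alpha_i=\|\bar F_i\|_{(\beta)}$. By continuity we may assume that $\alpha_i>0$. With $z_i=\beta^{1/2}\|G_i\|_2/\alpha_i$, we have $\|F_i\|_{(\beta)}^2=\alpha_i^2(1+z_i^2)$.

By the induction hypothesis, the expectation over $\pi_1,\ldots,\pi_{d-1}$ is a $k$-linear form of norm at most $1$. We expand it and apply (\ref{eq:oneperm}) to $\pi_d$. Writing $\sigma_s$ for the $s$th elementary symmetric polynomial, we obtain
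\[
\Big|E\prod_iF_i(I_i)\Big|\leq\Big\{1+\sum_{s=2}^k\Big(\frac{s}{5ek}\Big)^{s/2}\sigma_s(z)\Big\}\prod_i\alpha_i.
\]
Let $z^2=(z_1^2,\ldots,z_k^2)$, $T_1=\sigma_1(z^2)$ and $T_2=\sum_{s\geq2}\sigma_s(z^2)$. By the Cauchy--Schwarz inequality, $\sigma_s(z)\leq(ek/s)^{s/2}\sigma_s(z^2)^{1/2}$, and a second application bounds the expression in braces by $1+(T_2/20)^{1/2}$. Also $T_2\leq T_1(T_1+T_2)$, so $T_2^{1/2}\leq T_1+T_2$. It follows that
\[
\{1+(T_2/20)^{1/2}\}^2\leq1+T_1+T_2=\prod_i(1+z_i^2),
\]
which completes the induction. \epf

\begin{pn}\label{pn:lhs}
Let $\rho=\|g\|_3^3<\infty$. For Latin hypercube sampling and $|\theta|\leq cN^{1/2}/\rho$,
\[
|Ee^{\ii\theta W}-e^{-\theta^2/2}|\leq C\Big(\frac{\rho|\theta|^3}{N^{1/2}}+\frac{\theta^2}N\Big)e^{-\theta^2/4}.
\]
\end{pn}
\pf Put $y=\theta N^{-1/2}$ and $x=N\rho|y|^3$. Since $\rho\geq1$, we have $|y|\leq\rho|y|\leq c$ and $x\leq c\theta^2$. Let $m=\int e^{\ii yg}$. If $c$ is small, Taylor's formula gives $1/2\leq|m|\leq e^{-y^2/3}$ and $|m-e^{-y^2/2}|\leq C\rho|y|^3$. Consequently
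\begin{equation}
|m^N-e^{-\theta^2/2}|\leq Cxe^{-\theta^2/3}.
\label{eq:iid}
\end{equation}

Let $H$ be the function on the grid obtained by averaging $e^{\ii yg}-m$ over each cell. It has mean zero and $\|H\|_2\leq|y|$. The sum of its main effects is the projection of $e^{\ii yg}$ on the functions in ${\cal E}$ with mean zero. Both $1$ and $g$ are orthogonal to these functions, so
\[
\sum_{|u|=1}\|H_u\|_2^2\leq\|e^{\ii yg}-1-\ii yg\|_2^2\leq\rho|y|^3.
\]
Thus $\|H\|_{(\beta)}^2\leq\beta\rho|y|^3+\beta^2y^2$ for $\beta\leq1$.

Integrating out the $U_{r,j}$ and using the exchangeability of the $I_r$, we have
\[
Ee^{\ii\theta W}=E\prod_{r=1}^N\{m+H(I_r)\}=m^N+\sum_{k=2}^N\binom Nkm^{N-k}E\prod_{i=1}^kH(I_i).
\]
By Lemma \ref{la:tensor} and $\binom Nk\leq(eN/k)^k$, the $k$th term has modulus at most
\[
|m|^N\{(Cx/k)^{k/2}+(Cy^2)^{k/2}\}.
\]
For $z\geq0$, the Cauchy--Schwarz inequality gives $\sum_{k\geq2}(z/k)^{k/2}\leq z\sum_{j\geq0}(z^j/j!)^{1/2}\leq2^{1/2}ze^z$. Hence, if $c$ is small,
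\[
|Ee^{\ii\theta W}-m^N|\leq Ce^{-\theta^2/3}(xe^{Cx}+y^2)\leq C(x+y^2)e^{-\theta^2/4}.
\]
Together with (\ref{eq:iid}), this proves the proposition. \epf

\noindent{\sc Proof of Theorem \ref{tm:lhs}.} Insert Proposition \ref{pn:lhs} in (\ref{eq:esseen}) with $T=cN^{1/2}/\rho$. \epf

The next section uses the case $d=2$ of Proposition \ref{pn:lhs} in the following form.

\begin{la}\label{la:step}
Let $\pi$ be a uniform permutation of $b\geq2$ symbols and let $Y=\sum_aG(a,\pi(a))$, where $\sum_yG(a,y)=0$ for every $a$. Put $V=EY^2$ and $M=\sum_aEG(a,\pi(a))^4$. Then for all real $\theta$,
\[
|Ee^{\ii\theta Y}-e^{-\theta^2V/2}|\leq C\{|\theta|^3(VM)^{1/2}e^{-\theta^2V/8}+\theta^4M+\theta^2V/b\}.
\]
The same bound, without its last term, holds for any centered $Y$ with $V=EY^2$ and $M=EY^4$.
\end{la}
\pf We may assume that $V>0$. Subtract from $G$ its mean over $a$. This leaves $Y$ unchanged and multiplies $\sum G^4$ by at most $16$. For the new matrix, $V_0=b^{-1}\sum G^2$ equals $(1-1/b)V$, and $L=b^{-1}\sum|G|^3\leq4(VM)^{1/2}$. The variable $Y/V_0^{1/2}$ has the law of $W$ for a Latin hypercube with $d=2$, $N=b$ and the step function $g=(b/V_0)^{1/2}G$. Here $\rho N^{-1/2}=LV_0^{-3/2}$.

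If $|\theta|\leq cV_0/L$, the claim follows from Proposition \ref{pn:lhs}, since $V_0\geq V/2$ and replacing $e^{-\theta^2V_0/2}$ by $e^{-\theta^2V/2}$ costs at most $\theta^2V/b$. Otherwise $V\leq C\theta^2M$, and the left-hand side is at most $\theta^2V\leq C\theta^4M$.

For the last statement, use Taylor's formula with $E|Y|^3\leq(VM)^{1/2}$ and $V^2\leq M$ when $\theta^2V\leq1$. When $\theta^2V>1$ we have $\theta^4M>1$, and the bound is trivial. \epf

\section{A central limit theorem for balanced arrays}

We return to a general balanced array. Let $F\in L^4$ satisfy $F=F_{rem}$, and put $S=N^{-1/2}\sum_rF(X_r)$. Order the layers in any way, and let $F^\ell$ be the sum of the $F_u$ over the sets $u$ whose last element is $\ell$. Then $F=\sum_\ell F^\ell$. The function $F^\ell$ does not depend on later layers and has mean zero in $x_\ell$.

List the pairs $(\ell,\Gamma)$, where $\Gamma$ is a group of layer $\ell$, in the order of their layers. Let ${\cal F}_n$ be generated by the randomization of the first $n$ pairs, and for the $n$th pair put
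\[
Y_n=N^{-1/2}\sum_{r\in\Gamma}F^\ell(X_r).
\]
These are martingale differences with sum $S$. Given ${\cal F}_{n-1}$, the variable $Y_n$ is of the first type in Lemma \ref{la:step}, with $b=b_\ell\geq q$, or of the second type if $\ell=*$. (A symbol $a$ that does not occur in $\Gamma$ has $G(a,\cdot)=0$.) Let $V_n$ and $M_n$ be the corresponding ${\cal F}_{n-1}$-measurable values of $V$ and $M$, and from now on put $V=\sum_nV_n$ and $M=\sum_nEM_n$.

The following estimate is the place where the dimension has to be eliminated. It is proved in the Appendix.

\begin{pn}\label{pn:four}
There is an absolute constant $q_0$ such that, for $q\geq q_0$,
\[
E(V-\|F\|_2^2)^2+M\leq C^t\ep\,\|F\|_4^4.
\]
\end{pn}

\begin{pn}\label{pn:mart}
Let $\delta=E|V-1|+M^{1/2}+1/q$. Then $|Ee^{\ii\theta S}-e^{-\theta^2/2}|\leq C\theta^2\delta$ for all real $\theta$.
\end{pn}
\pf We may assume that $0<\theta^2\delta\leq1$. Put
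\[
z_n=(1-V_1-\cdots-V_n)_+,\qquad\eta_n=z_n+V_n-z_{n-1}.
\]
Both are ${\cal F}_{n-1}$-measurable, $\eta_n\geq0$ and $\sum_n\eta_n=(V-1)_+$. Let
\[
\zeta_n=\exp\{\ii\theta(Y_1+\cdots+Y_n)-\theta^2z_n/2\}.
\]
Then $\zeta_0=e^{-\theta^2/2}$, and the last $\zeta_n$ is within $\theta^2(1-V)_+/2$ of $e^{\ii\theta S}$. Lemma \ref{la:step} and the inequality $z_n+V_n\geq z_{n-1}$ give
\[
|E(\zeta_n|{\cal F}_{n-1})-\zeta_{n-1}|\leq C\Big\{|\theta|^3(V_nM_n)^{1/2}e^{-\theta^2z_{n-1}/8}+\theta^4M_n+\frac{\theta^2V_n}q+\theta^2\eta_n\Big\}.
\]
Since $V_n=z_{n-1}-z_n+\eta_n$, we also have
\[
\sum_nV_ne^{-\theta^2z_{n-1}/4}\leq\int_0^1e^{-\theta^2z/4}dz+\sum_n\eta_n\leq\frac4{\theta^2}+|V-1|.
\]
Summing over $n$, taking expectations and using the Cauchy--Schwarz inequality, we obtain
\[
|Ee^{\ii\theta S}-e^{-\theta^2/2}|\leq C\{|\theta|^3\delta(\theta^{-2}+\delta)^{1/2}+\theta^4\delta^2+\theta^2\delta\}\leq C\theta^2\delta.
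\]
This proves Proposition \ref{pn:mart}. \epf

\noindent{\sc Proof of Theorem \ref{tm:main}.} The variance bound is Proposition \ref{pn:var}. The last assertion follows from $\|F_{rem}\|_4\leq6^t\|F\|_4$, which is Lemma \ref{la:proj} of the Appendix.

At least half of $\int g^2$ comes from the set where $g^2\geq1/2$. Hence $1/(4q)\leq\ep/4\leq\Lambda\leq1$, and the bound on $\Delta$ is trivial for $q<q_0$. For $q\geq q_0$, let $\tilde g$ equal $g$ where $g^2\leq1/\ep$ and zero elsewhere, so that $\Lambda=\ep\|\tilde g\|_4^4+\|g-\tilde g\|_2^2$. Take $F=\tilde g_{rem}$. Since $g=g_{rem}$, we have
\[
\|g-F\|_2^2\leq\Lambda,\qquad\big|\|F\|_2^2-1\big|\leq3\Lambda^{1/2},\qquad\ep\|F\|_4^4\leq6^{4t}\Lambda.
\]
Proposition \ref{pn:var} gives $E(W-S)^2\leq C^t\Lambda$, and Proposition \ref{pn:four} gives $\delta\leq C^t\Lambda^{1/2}$. By Proposition \ref{pn:mart},
\[
|Ee^{\ii\theta W}-e^{-\theta^2/2}|\leq C^t\Lambda^{1/2}(|\theta|+\theta^2).
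\]
The theorem follows from (\ref{eq:esseen}) with $T=\Lambda^{-1/6}$. \epf

\noindent{\sc Proof of Corollary \ref{cy:main}.} For every $a>0$ we have $\Lambda\leq\ep a+\int_{g^2>a}g^2$, which gives (i). Part (ii) follows from $\Delta\leq C^t(\|g\|_4^4/q)^{1/6}$.

In (iii), every member of ${\cal E}$ is a sum of functions of at most $t$ variables, and ${\cal E}$ contains every step function of at most $t$ variables on the grid of mesh $1/q$. Since $q\rightarrow\infty$, it follows that $f_{rem}\rightarrow f_{>t}$ in $L^2$. If $f_{>t}\neq0$, then (i) applies. If $f_{>t}=0$, then $N\,{\rm Var}(\hat\mu)\rightarrow0$ by Proposition \ref{pn:var}.

For the last statement, fix all but one of the $J$ copies of $W$. Coverage is then a polynomial inequality of degree at most two in the remaining copy, so it holds on an interval or on the complement of one. Replacing that copy by a standard normal variable changes the probability by at most $2\Delta$. After $J$ replacements the coverage is exact. \epf

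\section{Appendix}

We expand moments of at most four runs as sums over diagrams. Each term is a weight, which depends only on the array, times an integral, which depends only on the functions. Lemma \ref{la:weight} sums the weights over the rows, and Lemma \ref{la:sum} sums the integrals over the diagrams.

Let $k\in\{2,3,4\}$. A {\em block} is a set $B\subset\{1,\ldots,k\}$ with $|B|\geq2$. A {\em diagram} $P$ assigns to each block a possibly empty set $v_B$ of layers, in such a way that $v_B\cap v_{B'}=\emptyset$ whenever $B$ and $B'$ are distinct and intersect. Put $u_i=\bigcup_{B\ni i}v_B$ and $|P|=\sum_i|u_i|$. Let the $Z^B$ be independent uniform points of $[0,1)^d$, one for each block. Let $Z^{P,i}$ be the vector indexed by $u_i$ whose $\ell$th entry is $Z^B_\ell$ when $\ell\in v_B$ and $i\in B$.

\begin{la}\label{la:expand}
Let ${\bf r}=(r_1,\ldots,r_k)$ be distinct rows. Let $F_i\in L^{p_i}$ be Hilbert space valued, with $\sum_i1/p_i=1$, and let $L$ be a $k$-linear form of norm at most $1$. Then
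\[
|EL(F_1(X_{r_1}),\ldots,F_k(X_{r_k}))|\leq\sum_Pw_P({\bf r})\,E\prod_i|(F_i)_{u_i}(Z^{P,i})|.
\]
Here $w_P({\bf r})=0$ unless, for all $B$ and $\ell\in v_B$, the rows $r_i$, $i\in B$, lie in one group of layer $\ell$. In that case, with $m_\ell(B)$ the number of classes that these rows meet,
\[
w_P({\bf r})=330^{|P|}\prod_B\prod_{\ell\in v_B}b_\ell^{1-m_\ell(B)}.
\]
\end{la}
\pf Expand each $F_i$ into its components and fix $u_1,\ldots,u_k$. For a layer $\ell$, let $A=\{i:\ell\in u_i\}$. For a partition $\alpha$ of $A$, let $\nu_\alpha$ be the law under which the parts of $\alpha$ receive independent uniform values of $x_\ell$.

Let $\ell\neq*$ and $b=b_\ell$. By inclusion and exclusion, the law of $m$ draws without replacement from $b$ values is
\[
\frac{(b-m)!}{b!}\sum_\alpha\Big\{\prod_{B\in\alpha}(-1)^{|B|-1}(|B|-1)!\,b\Big\}\nu_\alpha,
\]
where $\alpha$ runs over the partitions of the $m$ draws. Apply this in each group to the classes met by the rows $r_i$, $i\in A$, and use $(b-m)!/b!\leq(e/b)^m$. It follows that the law of $(X_{r_i,\ell})_{i\in A}$ is a signed combination of those $\nu_\alpha$ for which every part lies in one group. The coefficient of $\nu_\alpha$ has modulus at most $3!\,e^4\prod_{B\in\alpha}b^{1-m_\ell(B)}$, and $3!\,e^4<330$. If $\ell=*$, the law is $\nu_\alpha$ for the partition into singletons.

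Now take the product of these expansions over the layers for which $A\neq\emptyset$. A partition with a singleton contributes zero, because $(F_i)_{u_i}$ has mean zero in each of its variables. The remaining choices of partitions are diagrams with the given $u_1,\ldots,u_k$. \epf

We shall attach to a diagram at most two {\em links} $(\ell;i,i')$, where $i\neq i'$. Each link multiplies $w_P({\bf r})$ by $K_\ell(r_i,r_{i'})$, and we write $\bar w_P({\bf r})$ for the result. Say that $i$ and $i'$ are {\em joined at} $\ell$ if they have a link at $\ell$, or if they lie in a block $B$ with $\ell\in v_B$. Let $\bar u_i$ be the set of layers at which $i$ is joined to some other index.

\begin{la}\label{la:weight}
Let $q\geq q_0=1650^4$, and suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $k=2$, and $1$ is joined to $2$;
\item[(ii)] $k=3$, $1$ is joined to $2$, and $R(\bar u_3)>N$;
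\item[(iii)] $k=4$, $1$ is joined to $2$, $3$ is joined to $4$, and $R(\bar u_i)>N$ for every $i$.
\end{enumerate}
Then $\sum_{\bf r}\bar w_P({\bf r})\leq C^t5^{-|P|}\ep N^2$, where the sum is over all $k$-tuples of distinct rows.
\end{la}
\pf Put $n=|P|$, and suppose first that $n>68t$. By Lemma \ref{la:count}(d), there are at most $6t$ layers in which two of the rows share a class. They contribute at most $24t$ to $n$. At any other layer, a block $B$ gives a factor $b_\ell^{1-|B|}\leq q^{-|B|/2}$. Since $N^k\leq N^2q^{2t+2}$ and $14t+3\leq n/4$,
\[
\sum_{\bf r}\bar w_P({\bf r})\leq N^2\,330^nq^{14t+2-n/2}\leq N^2q^{-1}(330q^{-1/4})^n\leq5^{-n}\ep N^2.
\]

For $n\leq68t$ it suffices to prove the bound $C^t\ep N^2$. Let $u_i^-$ be the set of layers at which $i$ is joined to a smaller index, and $u_i^+$ the set at which it is joined to a larger one. Then $u_i^-\cup u_i^+=\bar u_i$. If the rows of a block $B$ lie in one group of layer $\ell$, then
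\[
b_\ell^{1-m_\ell(B)}\leq\prod_{i\in B,\ i\neq\min B}\ \max_{i'\in B,\ i'<i}K_\ell(r_i,r_{i'}),
\]
because $m_\ell(B)-1$ of the factors equal $1/(b_\ell-1)$ and the others equal $1$. Therefore
\[
\bar w_P({\bf r})\leq330^n\prod_i\prod_{\ell\in u_i^-}\sum_{i'<i}K_\ell(r_i,r_{i'}).
\]
Expanding the product gives at most $3^{n+2}$ terms. In each, we sum over $r_k,\ldots,r_1$ in turn by Lemma \ref{la:count}(a). The same argument applies with the order of the indices reversed, so
\begin{equation}
\sum_{\bf r}\bar w_P({\bf r})\leq C^t\min\Big\{\prod_iD(u_i^-),\ \prod_iD(u_i^+)\Big\}.
\label{eq:orders}
\end{equation}

In cases (i) and (ii), $D(u_1^-)=N$ and $D(u_2^-)\leq\ep N$, and in case (ii) $D(u_3^-)=1$. This gives the claim.

In case (iii), suppose that some index in $\{1,2\}$ is joined to one in $\{3,4\}$. After relabelling within the two pairs, $2$ is joined to $3$. Then $u_i^-$ and $u_i^+$ are nonempty for $i=2,3$, so $D(u_i^-)D(u_i^+)\leq\ep N$ by Lemma \ref{la:count}(c). For $i=1,4$ this product equals $N$. The geometric mean of the two products in (\ref{eq:orders}) is thus at most $\ep N^2$. If no such indices are joined, then
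\[
\bar w_P({\bf r})\leq330^n\prod_{\ell\in\bar u_1}K_\ell(r_1,r_2)\prod_{\ell\in\bar u_3}K_\ell(r_3,r_4),
\]
and Lemma \ref{la:count}(b) bounds the sum by $C^t\ep^2N^2$. \epf

\begin{la}\label{la:sum}
Let $F_i\in L^{p_i}$ take values in real Hilbert spaces, where $p_i\in\{2,4\}$ and $\sum_{i\leq k}1/p_i=1$. Then
\[
\sum_P5^{-|P|}E\prod_i|(F_i)_{u_i}(Z^{P,i})|\leq\prod_i\|F_i\|_{p_i}.
\]
\end{la}
\pf For vectors $a$ and $y$, put $z=2\langle a,y\rangle+|y|^2$. Then $|y|^4\leq(|z|+2|a||y|)^2\leq5(z^2+|a|^2|y|^2)$, and so
\[
|a+y|^4=(|a|^2+z)^2\geq|a|^4+4|a|^2\langle a,y\rangle+|a|^2|y|^2+|y|^4/5.
\]
Let $\xi$ be a centered random vector, and let $\xi_1,\ldots,\xi_m$ be copies of it, with $m\leq7$. Then
\[
E\Big(|a|^2+\frac1{25}\sum_j|\xi_j|^2\Big)^2\leq|a|^4+\frac{14}{25}|a|^2E|\xi|^2+\frac{49}{625}E|\xi|^4\leq E|a+\xi|^4.
\]
Clearly also $E(|a|^2+\sum_j|\xi_j|^2/25)\leq E|a+\xi|^2$.

Fix $i$, which lies in at most $7$ blocks. For a layer $\ell$, consider the operator that sends $F$ to the direct sum of $E_\ell F$ and the vectors $5^{-1}(F-E_\ell F)|_{x_\ell=Z^B_\ell}$, $B\ni i$. Conditioning on all other variables, we see that it is a contraction for the $L^2$ and $L^4$ norms of Hilbert space valued functions. Apply these operators to $F_i$ for all layers in turn. The result has one entry for each family $(v_B)_{B\ni i}$ of disjoint sets, and the norm of this entry is
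\[
H_i((v_B)_{B\ni i})=5^{-|u_i|}|(F_i)_{u_i}(Z^{P,i})|.
\]
Put $H_i=0$ when the sets are not disjoint. We have shown that
\begin{equation}
\Big\|\Big(\sum H_i^2\Big)^{1/2}\Big\|_{p_i}\leq\|F_i\|_{p_i}.
\label{eq:square}
\end{equation}

The left-hand side of the lemma is $E\sum\prod_iH_i$, where each $v_B$ now runs over all sets of layers. The variable $v_B$ occurs in $|B|\geq2$ factors. By H\"older's inequality, the sum over $v_B$ is at most the product of the $\ell^{|B|}$ norms of those factors, and hence of their $\ell^2$ norms. Treating the blocks one after another gives $\sum\prod_iH_i\leq\prod_i(\sum H_i^2)^{1/2}$. The lemma now follows from H\"older's inequality and (\ref{eq:square}). \epf

\begin{la}\label{la:proj}
For every $F\in L^4$, we have $\|F_{rem}\|_4\leq6^t\|F\|_4$.
\end{la}
\pf The quantity $\|F-F_{rem}\|_4^4$ is the sum of $\int F_{u_1}F_{u_2}F_{u_3}F_{u_4}$ over sets with $R(u_i)\leq N$, and these sets satisfy $|u_i|\leq t$. A term vanishes if some layer lies in exactly one $u_i$. Otherwise let $v_B$ be the set of layers $\ell$ for which $\{i:\ell\in u_i\}=B$. This defines a diagram with $|P|\leq4t$, which determines the $u_i$, and the term equals $E\prod_iF_{u_i}(Z^{P,i})$. Lemma \ref{la:sum} gives $\|F-F_{rem}\|_4\leq5^t\|F\|_4$, and $1+5^t\leq6^t$. \epf

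\noindent{\sc Proof of Proposition \ref{pn:four}.} Let $\Psi^\ell(x)$ be $F^\ell$ regarded as a function of $x_\ell$, with the earlier variables fixed at their values in $x$. It is a vector in the $L^2$ space of layer $\ell$. Let $\Psi=(\Psi^\ell)_\ell$ take values in the direct sum of these spaces, so that $|\Psi|^2=\sum_\ell E_\ell[(F^\ell)^2]$. Under Lebesgue measure the $F^\ell$ are martingale differences. The lower half of Rosenthal's inequality [Hall and Heyde (1980), Theorem 2.12] therefore states that
\begin{equation}
\|\Psi\|_4^4+\sum_\ell\|F^\ell\|_4^4\leq C\|F\|_4^4.
\label{eq:rosenthal}
\end{equation}
Since $F=F_{rem}$, the component $(F^\ell)_u$ vanishes unless $R(u)>N$, and $(\Psi^\ell)_u$ vanishes unless $R(u\cup\{\ell\})>N$.

By the definition of $\gamma_\ell$,
\[
V=\frac1N\sum_r|\Psi(X_r)|^2+\frac{V'}N,\qquad V'=\sum_{r\neq s}\sum_\ell\gamma_\ell(r,s)\langle\Psi^\ell(X_r),\Psi^\ell(X_s)\rangle.
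\]
The first term has mean $\|F\|_2^2$. By Proposition \ref{pn:var} and $1/N\leq\ep$, its variance is at most $C^t\ep\|\Psi\|_4^4$.

Next, $E(V')^2$ is a sum over two pairs of rows and two layers $\ell,\ell'$. Put $\Xi^{\ell\ell'}=\Psi^\ell\otimes\Psi^{\ell'}$ and $\Xi=(\Xi^{\ell\ell'})_{\ell,\ell'}$, so that $\|\Xi\|_2=\|\Psi\|_4^2$. Up to symmetry there are three kinds of terms, according to the number $k$ of distinct rows. We list the multilinear expression in each, and the links that come from its two factors $\gamma$:
\[
\begin{array}{lll}
k=4:&\langle\Psi^\ell(X_{r_1}),\Psi^\ell(X_{r_2})\rangle\langle\Psi^{\ell'}(X_{r_3}),\Psi^{\ell'}(X_{r_4})\rangle,&(\ell;1,2),\ (\ell';3,4);\\[3pt]
k=3:&\langle\Xi^{\ell\ell'}(X_{r_1}),\Psi^\ell(X_{r_2})\otimes\Psi^{\ell'}(X_{r_3})\rangle,&(\ell;1,2),\ (\ell';1,3);\\[3pt]
k=2:&\langle\Xi^{\ell\ell'}(X_{r_1}),\Xi^{\ell\ell'}(X_{r_2})\rangle,&(\ell;1,2),\ (\ell';1,2).
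\end{array}
\]
Apply Lemma \ref{la:expand}. For every $(P,\ell,\ell')$ with a nonzero integral, the vanishing property of $(\Psi^\ell)_u$ shows that the relevant hypothesis of Lemma \ref{la:weight} holds. The sum of the weights over the rows is then at most $C^t5^{-|P|}\ep N^2$, uniformly in $\ell$ and $\ell'$. By the Cauchy--Schwarz inequality, the sums of the integrands over $\ell$ and $\ell'$ are at most
\[
\prod_{i=1}^4|\Psi_{u_i}|,\qquad|\Xi_{u_1}||\Psi_{u_2}||\Psi_{u_3}|\qquad\mbox{and}\qquad|\Xi_{u_1}||\Xi_{u_2}|
\]
respectively, with the $i$th factor evaluated at $Z^{P,i}$. Summing over $P$ by Lemma \ref{la:sum} gives $E(V')^2\leq C^t\ep N^2\|\Psi\|_4^4$.

It remains to bound
\[
M=N^{-2}\sum_\ell{\sum}^*E\prod_{i=1}^4F^\ell(X_{r_i}),
\]
where $\sum^*$ is over all quadruples of rows, not necessarily distinct, that lie in one class of layer $\ell$. Fix $\ell$. A class has at most $D(\{\ell\})\leq\ep N$ rows. Hence there are at most $8\ep N^2$ quadruples with one or two distinct rows, and each contributes at most $\|F^\ell\|_4^4$.

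When there are three distinct rows, apply Lemma \ref{la:expand} to $(F^\ell)^2,F^\ell,F^\ell$, and bound the indicator of a common class by the link $(\ell;1,2)$. When there are four, apply it to four copies of $F^\ell$, with the links $(\ell;1,2)$ and $(\ell;3,4)$. By the vanishing property of $(F^\ell)_u$, case (ii) or case (iii) of Lemma \ref{la:weight} applies to every nonzero term. Lemma \ref{la:sum} then bounds each of the two sums by $C^t\ep N^2\|F^\ell\|_4^4$.

Thus $M\leq C^t\ep\sum_\ell\|F^\ell\|_4^4$, and the proposition follows from (\ref{eq:rosenthal}). \epf

\noindent{\sc Proof of Theorem \ref{tm:sharp}.} Since $f$ is orthogonal to all functions of at most $t$ variables, $g=f$. Since $q$ is even, the row $(a_1,\ldots,a_{t+1})$ gives the value $\prod_j\chi(\pi_j(a_j)/q)$.

(i) Identify the $q=2^m$ symbols with the group $\{0,1\}^m$ under addition modulo $2$, and take as rows all $(t+1)$-tuples with sum zero. This array has strength $t$ and index one. Expanding the indicator of a zero sum in characters, we get
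\[
W=q^{-1/2}\sum_{y\neq0}\prod_{j=1}^{t+1}T_{j,y},\qquad T_{j,y}=q^{-1/2}\sum_a(-1)^{y\cdot a}\chi(\pi_j(a)/q).
\]
Factors with different $j$ are independent. For nonzero $y$ and $y'$, the expectation $ET_{j,y}T_{j,y'}$ is $q/(q-1)$ if $y=y'$ and zero otherwise. Hence ${\rm Var}(W)=\{q/(q-1)\}^t\geq1$.

The $T_{j,y}$, $y\neq0$, have a common rescaled hypergeometric law. It converges to the standard normal law and has bounded variance, so $E|T_{j,y}|\rightarrow(2/\pi)^{1/2}<e^{-1/5}$. For large $q$, it follows that $E|W|\leq q^{1/2}e^{-t/5}\leq q^{-1/10}$.

(ii) Take as rows all tuples in $\{0,\ldots,q-1\}^{t+1}$ with an even sum. This array has strength $t$ and index $q/2$, and its rows are distinct. The indicator of an even sum is $\{1+(-1)^{a_1+\cdots+a_{t+1}}\}/2$, so
\[
2^{1/2}W=\prod_{j=1}^{t+1}\Big\{q^{-1/2}\sum_a(-1)^a\chi(\pi_j(a)/q)\Big\}.
\]
The factors are independent rescaled hypergeometric variables, and each converges in law to a standard normal variable. This proves Theorem \ref{tm:sharp}. \epf

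\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item {\sc Basu, K.} and {\sc Mukherjee, R.} (2017). Asymptotic normality of scrambled geometric net quadrature. {\em Ann. Statist.} {\bf 45} 1759--1788.
\item {\sc Bolthausen, E.} (1984). An estimate of the remainder in a combinatorial central limit theorem. {\em Z. Wahrsch. Verw. Gebiete} {\bf 66} 379--386.
\item {\sc Bourgain, J.} (1980). Walsh subspaces of $L^p$-product spaces. {\em S\'eminaire d'Analyse Fonctionnelle 1979--1980.} \'Ecole Polytechnique, Palaiseau.
\item {\sc Carlen, E., Lieb, E. H.} and {\sc Loss, M.} (2006). An inequality of Hadamard type for permanents. {\em Methods Appl. Anal.} {\bf 13} 1--17.
\item {\sc de Jong, P.} (1990). A central limit theorem for generalized multilinear forms. {\em J. Multivariate Anal.} {\bf 34} 275--289.
\item {\sc Feller, W.} (1971). {\em An Introduction to Probability Theory and Its Applications} {\bf 2}, 2nd ed. Wiley, New York.
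\item {\sc Hall, P.} and {\sc Heyde, C. C.} (1980). {\em Martingale Limit Theory and Its Application.} Academic Press, New York.
\item {\sc Han, Y.} and {\sc Niles-Weed, J.} (2024). Approximate independence of permutation mixtures. arXiv:2408.09341.
\item {\sc Han, Y.} and {\sc Niles-Weed, J.} (2026). Elementary symmetric polynomial inequalities for centered vectors and matrices. arXiv:2607.23836.
\item {\sc He, X.} and {\sc Qian, P. Z. G.} (2014). A central limit theorem for general orthogonal array based space-filling designs. {\em Ann. Statist.} {\bf 42} 1725--1750.
\item {\sc Loh, W.-L.} (1996a). On Latin hypercube sampling. {\em Ann. Statist.} {\bf 24} 2058--2080.
\item {\sc Loh, W.-L.} (1996b). A combinatorial central limit theorem for randomized orthogonal array sampling designs. {\em Ann. Statist.} {\bf 24} 1209--1224.
\item {\sc Loh, W.-L.} (2003). On the asymptotic distribution of scrambled net quadrature. {\em Ann. Statist.} {\bf 31} 1282--1324.
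\item {\sc Loh, W.-L.} (2008). A multivariate central limit theorem for randomized orthogonal array sampling designs in computer experiments. {\em Ann. Statist.} {\bf 36} 1983--2023. arXiv:0708.0656.
\item {\sc McKay, M. D., Beckman, R. J.} and {\sc Conover, W. J.} (1979). A comparison of three methods for selecting values of input variables in the analysis of output from a computer code. {\em Technometrics} {\bf 21} 239--245.
\item {\sc O'Donnell, R.} (2014). {\em Analysis of Boolean Functions.} Cambridge Univ. Press.
\item {\sc Owen, A. B.} (1992a). Orthogonal arrays for computer experiments, integration and visualization. {\em Statist. Sinica} {\bf 2} 439--452.
\item {\sc Owen, A. B.} (1992b). A central limit theorem for Latin hypercube sampling. {\em J. Roy. Statist. Soc. Ser. B} {\bf 54} 541--551.
\item {\sc Owen, A. B.} (1994). Lattice sampling revisited: Monte Carlo variance of means over randomized orthogonal arrays. {\em Ann. Statist.} {\bf 22} 930--945.
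\item {\sc Owen, A. B.} (1995). Randomly permuted $(t,m,s)$-nets and $(t,s)$-sequences. In {\em Monte Carlo and Quasi-Monte Carlo Methods in Scientific Computing} 299--317. Springer, New York.
\item {\sc Owen, A. B.} (1997). Monte Carlo variance of scrambled net quadrature. {\em SIAM J. Numer. Anal.} {\bf 34} 1884--1910.
\item {\sc Roos, B.} (2020). On the accuracy in a combinatorial central limit theorem: the characteristic function method. arXiv:2004.11739.
\item {\sc Stein, M.} (1987). Large sample properties of simulations using Latin hypercube sampling. {\em Technometrics} {\bf 29} 143--151.
\item {\sc Tang, B.} (1993). Orthogonal array-based Latin hypercubes. {\em J. Amer. Statist. Assoc.} {\bf 88} 1392--1397.
\end{list}}

\end{document}
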